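\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak g}}
\def\BA{{\mathbb A}}
\def\BC{{\mathbb C}}
\def\BF{{\mathbb F}}
\def\BQ{{\mathbb Q}}
\def\BR{{\mathbb R}}
\def\BZ{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\bd{{\mathbf d}}
\def\br{{\mathbf r}}
\def\bs{{\mathbf s}}
\def\oA{{\overline A}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\gr}{gr}

\begin{document}
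\title[The Weyl-Kac formula at roots of unity]
{The Weyl-Kac formula at roots of unity for quantum groups of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a quantized enveloping algebra of indefinite type we determine all ground fields and all values of $q$ for which the Weyl-Kac formula is valid.
At a root of unity it fails for every non-trivial highest weight, apart from the quasi-classical case in characteristic zero.
Whenever it fails, the simple modules have a strictly smaller exponential growth rate than the formula predicts.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gg$ be a symmetrizable Kac-Moody algebra, $K$ a field and $z\in K^\times$.
Specializing Lusztig's integral form at $q=z$ gives a $K$-algebra $U_z$.
Its integrable highest weight modules with highest weight $\lambda$ lie between the Weyl module $V_z(\lambda)$, whose character is the Weyl-Kac character, and the simple module $L_z(\lambda)$.
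Thus all of them obey the Weyl-Kac formula exactly when $V_z(\lambda)$ is simple.
Kashiwara \cite[Problem 2]{Kas2} asked for which $z$ this happens.

Tanisaki \cite{T} proved that it happens for all $\Gg$, $K$ and $\lambda$ if $z$ is not a root of $1$.
In characteristic zero it also happens in the quasi-classical case, where $z^{(\alpha_i,\alpha_i)}=1$ for all simple roots $\alpha_i$ (see Lusztig \cite[Chapter 33]{L}).
For the remaining parameters there are results in finite and affine type.
In finite type one has the sum formulas of Jantzen \cite{Ja} and Andersen, Polo and Wen \cite{APW}.
For the basic modules of simply-laced affine algebras, Chari and Jing \cite{CJ} found infinitely many roots of $1$ at which the Weyl module is simple, and Tsuchioka \cite{Tsu} determined all of them.
For affine Lie algebras in positive characteristic see Brundan and Kleshchev \cite{BK} and Lai \cite{Lai}.

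In this paper we solve the problem for every indecomposable $\Gg$ of indefinite type, over every field.
We show that for any non-trivial $\lambda$ \emph{the Weyl-Kac formula holds in the two cases above and in no other} (Theorem \ref{thm:iff}).
We also show that it then fails by an exponential factor.
Namely, for every other pair $(K,z)$ there are constants $C>0$ and $\theta<1$, independent of $\lambda$, such that
\[
\dim L_z(\lambda)_{(n)}\leqq C\theta^n\dim V_z(\lambda)_{(n)}\qquad(n\geqq0),
\]
where $(n)$ refers to the principal grading (Theorem \ref{thm:gap}).
In particular $V_z(\lambda)$ has infinite length.
In finite and affine type, by contrast, each Weyl module is simple at infinitely many complex roots of $1$ (Proposition \ref{prop:aff}).
For those two types we give a necessary and sufficient condition, but we do not turn it into a list.

The proof runs as follows.
We may assume $K=\BC$.
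The order of vanishing of the Drinfeld pairing at $q=z$ defines a filtration of $U_z^-$, and we divide $U_z^-$ by the ideal generated by the elements of positive order.
Every $L_z(\lambda)$ is a quotient of this modified algebra.
Let $\Sigma(x)$ be the generating series of the orders at $z$ of the determinants of the pairing, and let $x_0$ be the first positive zero of the principally specialized Weyl-Kac denominator.
A determinant formula shows that, as $x\to x_0$, either $\Sigma(x)$ grows like $(x_0-x)^{-2}$ or $(x_0-x)\Sigma(x)$ tends to $-\infty$.
The second possibility is excluded by bounding the poles of the pairing.
The first one forces the modified algebra to grow more slowly than $U_z^-$.

The modified algebra is an adaptation of the one in \cite{T}.
Our determinant formula is modeled on Jantzen's \cite{Ja}; for the Drinfeld pairing in affine type see Damiani \cite{Da}.
The use of Euler characteristics to prove sum formulas comes from Andersen and Kulkarni \cite{AK}.
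The vanishing theorem needed for this is the Kac-Moody version of one in \cite{CPSK}, and its proof uses Demazure crystals as Ryom-Hansen \cite{RH} does in finite type.
The resulting gap is analogous to growth tightness of groups \cite{GH}, and the final comparison of a divergent series with a convergent one is a familiar device in that subject.

\section{Quantized enveloping algebras}

We mostly keep the notation of \cite{T}.
The simple roots $\alpha_i$ and the simple coroots $h_i$ $(i\in I)$ of $\Gg$ are taken linearly independent.
We write $P$, $Q$ for the weight and root lattices, $P^+$ for the set of dominant weights, $Q^+=\sum_i\BZ_{\geqq0}\alpha_i$, $W$ for the Weyl group, $\Delta^+$ for the set of positive roots, $m_\alpha$ for the multiplicity of $\alpha$, and $\Ht$ for the height.
The relation $\mu\leqq\lambda$ means $\lambda-\mu\in Q^+$.
It is harmless to assume that $P$ contains fundamental weights $\varpi_i$.
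Put $\rho=\sum_i\varpi_i$ and $w\circ\lambda=w(\lambda+\rho)-\rho$.
We call $\lambda\in P^+$ \emph{non-trivial} if $\langle\lambda,h_i\rangle>0$ for some $i$.

Fix a $W$-invariant symmetric form $P\times P\to\BQ$ with $(\lambda,\alpha_i)=d_i\langle\lambda,h_i\rangle$, where $d_i\in\BZ_{>0}$.
Put $|\lambda|^2=(\lambda,\lambda)$, and define integers
\[
d_\alpha=(\alpha,\alpha)/2,\qquad
c_\lambda(\alpha,n)=(\lambda+\rho,\alpha)-nd_\alpha
\qquad(\lambda\in P,\ \alpha\in Q,\ n\geqq1).
\]
Then
\begin{equation}\label{eq:cas}
2n\,c_\lambda(\alpha,n)=|\lambda+\rho|^2-|\lambda-n\alpha+\rho|^2.
\end{equation}
Let $\CE$ be the ring of formal sums $\sum_\mu a_\mu e(\mu)$ supported in finitely many sets $\lambda-Q^+$.
Put
\[
D=\prod_{\alpha\in\Delta^+}(1-e(-\alpha))^{m_\alpha}=\sum_{w\in W}\sgn(w)e(w\circ0),
\]
and $\chi(\mu)=D^{-1}\sum_w\sgn(w)e(w\circ\mu)$ whenever this is defined in $\CE$.

Let $\BA=\BZ[q,q^{-1}]$, $\BF=\BQ(q)$ and $q_i=q^{d_i}$.
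Let $U=U^-U^0U^+$ be the quantized enveloping algebra over $\BF$, with
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i,
\]
and let $U_\BA$ be its $\BA$-form with divided powers $e_i^{(n)}$, $f_i^{(n)}$.
All modules are $P$-graded, the Cartan part acting through the grading.
Standard facts quoted without reference can be found in \cite{L}.
In particular $U_\BA^-$ is $\BA$-free with character $D^{-1}$.

The algebra $U^-$ is a twisted bialgebra.
This means that $\br(f_i)=f_i\otimes1+1\otimes f_i$ defines a coassociative algebra map $\br:U^-\to U^-\otimes U^-$, where the multiplication of $U^-\otimes U^-$ acquires the factor $q^{(\beta,\gamma)}$ when elements of weights $-\beta$, $-\gamma$ are interchanged.
It restricts to $U_\BA^-$.
There is a unique non-degenerate symmetric form $\tau$ on $U^-$ with $\tau(1,1)=1$ and
\[
\tau(f_i,f_j)=\delta_{ij}(1-q_i^{-2})^{-1},\qquad
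\tau(y,y'y'')=(\tau\otimes\tau)(\br(y),y'\otimes y'').
\]
Under $e_i\leftrightarrow f_i$ it is the Drinfeld pairing, up to a unit of $\BA$ on each weight space.

For each $i$ there are orthogonal decompositions
\begin{equation}\label{eq:dec}
U_\BA^-=\bigoplus_{n\geqq0}U[i]f_i^{(n)}=\bigoplus_{n\geqq0}f_i^{(n)}U'[i],
\end{equation}
in which the $n$-th summand is isometric to $U[i]$ (resp.\ $U'[i]$) with its form multiplied by
\begin{equation}\label{eq:norm}
\tau(f_i^{(n)},f_i^{(n)})=\prod_{s=1}^n(1-q_i^{-2s})^{-1}.
\end{equation}
The braid group action gives isomorphisms
\begin{equation}\label{eq:braid}
U[i]_{-\gamma}\cong U'[i]_{-s_i\gamma}
\end{equation}
which preserve $\tau$ up to units of $\BA$ (see \cite[Chapter 38]{L} and \cite[Lemma 3.1]{T}).

Given $i$ and a homogeneous $y\in U^-$, define $y_{a,c}\in U^-$ by $\tau(y_{a,c},y')=\tau(y,f_i^{(a)}y'f_i^{(c)})$ for all $y'$.
By \cite[3.1.7, 3.1.8]{L}, for a weight vector $m$ of any $U$-module we have
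\begin{equation}\label{eq:comm}
e_i^{(n)}ym=\sum_{a+b+c=n}u_{a,b,c}\,y_{a,c}\,e_i^{(b)}m,
\end{equation}
where $u_{a,b,c}\in\BA^\times$ depends only on $i,a,b,c$ and the weights of $y$ and $m$.

Let $M(\nu)=U^-v_\nu$ be the Verma module with highest weight $\nu\in P$.
By the quantum Casimir operator, the highest weight $\nu'$ of any of its simple subquotients satisfies $|\nu'+\rho|^2=|\nu+\rho|^2$.
We form contravariant duals $M^\vee$ and contravariant forms with the anti-involution which fixes $U^0$ and sends $f_i$ to $q_ik_i^{-1}e_i$.
Let $\sigma_\nu$ be the contravariant form on $M(\nu)$ with $\sigma_\nu(v_\nu,v_\nu)=1$.
The operator $q_ik_i^{-1}e_i$ on $M(\nu)\cong U^-$ is a polynomial in $\xi_i=q^{-2(\nu,\alpha_i)}$ with constant term $y\mapsto y_{1,0}$.
Hence $\sigma_\nu$ is a polynomial in the $\xi_i$ with constant term $\tau$.
With respect to any basis of $U^-_{-\gamma}$ we have
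\begin{equation}\label{eq:shap}
\det\sigma_\nu=\det\tau\cdot
\prod_{\alpha\in\Delta^+}\prod_{n\geqq1}
\bigl(1-q^{-2c_\nu(\alpha,n)}\bigr)^{m_\alpha\dim U^-_{-\gamma+n\alpha}}.
\end{equation}
This is Joseph's quantization \cite[4.1.16]{Jo} of the Kac-Kazhdan formula \cite{KK}; the normalizing factor is fixed by the constant term.

For $\lambda\in P^+$ the simple quotient $V(\lambda)$ of $M(\lambda)$ has character $\chi(\lambda)$, and $V_\BA(\lambda)=U_\BA^-v_\lambda\subset V(\lambda)$ is $\BA$-free.

\section{Specialization}

Let $K$ be any field and $z$ any element of $K^\times$.
The subscript $z$ denotes the base change $\BA\to K$, $q\mapsto z$.
A $U_z$-module is integrable if each vector is killed by all $e_i^{(n)}$, $f_i^{(n)}$ with $n$ large.
For $\lambda\in P^+$ the Weyl module
\begin{equation}\label{eq:weyl}
V_z(\lambda)\cong U_z^-\Big/\sum_{i\in I}\sum_{n>\langle\lambda,h_i\rangle}U_z^-f_i^{(n)}
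\end{equation}
is the universal integrable highest weight module with highest weight $\lambda$.
For $\lambda\in P$ the form $\sigma_\lambda$ is $\BA$-valued on $U_\BA^-v_\lambda$, and the weight multiplicities of the simple module $L_z(\lambda)$ are the ranks of its specialization.

The purpose of this section is to prove a vanishing theorem.
For a $P$-graded $U_z^\pm$-module $M$ put
\[
H_k^\pm(M)=\Tor_k^{U_z^\pm}(K,M)_0,
\]
where the subscript $0$ denotes the weight.
Let $K_\mu$ be the trivial $U_z^\pm$-module placed in weight $\mu$.
Let $U_{z,i}^+$ be the span of the $e_i^{(n)}$, and $U_{z,i}$ the subalgebra generated by $U^+_{z,i}$, $U_z^0$ and the $f_i^{(n)}$.
Denote the Weyl modules of $U_{z,i}$ by $V_{z,i}(\nu)$, where $\langle\nu,h_i\rangle\geqq0$.
We call a $P$-graded $U_{z,i}^+$-module $N$ \emph{$i$-acyclic} if
\[
\Tor_k^{U_{z,i}^+}(K,E\otimes N)_0=0
\]
for all $k$ and all integrable $U_{z,i}$-modules $E$.

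\begin{lemma}\label{lem:rank1}
The module $V_{z,i}(\nu)/K_\nu$ is $i$-acyclic.
\end{lemma}
\begin{proof}
We may assume $\langle\nu,h_i\rangle>0$.
Sending $f_i^{(k)}v_\nu$ to $f_i^{(k-1)}v_{\nu-\alpha_i+\rho}\otimes1$ identifies our module with $V_{z,i}(\nu-\alpha_i+\rho)\otimes K_{-\rho}$.
So it suffices to show that $\Tor_*^{U^+_{z,i}}(K,E)_\rho=0$ for every integrable $E$.

Let $E=V_{z,i}(\eta)$ and $m=\langle\eta,h_i\rangle$.
Then $E$ is the quotient of the free $U^+_{z,i}$-module on a vector of weight $s_i\eta$ by its part of degree $>m$.
The weights of its Tor groups therefore take the value $-m$, or a value $\geqq m+2$, on $h_i$.
None of them is $\rho$.
By induction on $m$ the vanishing follows for the simple quotients of Weyl modules.
Hence it holds for finite-dimensional $E$, and then for all $E$ by passing to direct limits.
\end{proof}

\begin{lemma}\label{lem:dem}
For $\mu\in P^+$ and an integrable $U_z$-module $M$ we have
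$H_k^+(M\otimes V_z(\mu))\cong H_k^+(M\otimes K_\mu)$ for all $k$.
\end{lemma}
\begin{proof}
Let $\CB$ be the canonical basis of $V_\BA(\mu)$, with its crystal structure.
Kashiwara \cite[Section 3]{Kas1} constructed finite subsets $\CB_w\subset\CB$ $(w\in W)$ with the following properties.
The span of $\CB_w$ is $U^+$-stable, and $\CB_1=\{v_\mu\}$.
An $i$-string meets $\CB_w$ in the empty set, in its highest element alone, or in the whole string.
If $s_iw>w$, then $\CB_{s_iw}$ is the union of the $i$-strings which meet $\CB_w$.

Let $V_w\subset V_z(\mu)$ be the span of $\CB_w$.
Run through a sequence in $I$ containing each index infinitely often.
Starting from $w=1$, replace $w$ by $s_iw$ whenever $s_iw>w$.
The union of the resulting sets $\CB_w$ is a union of $i$-strings for every $i$, hence is $\CB$.
It is therefore enough to prove $H_*^+(M\otimes N)=0$ for $N=V_{s_iw}/V_w$ with $s_iw>w$.

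Filter $V_z(\mu)$ by the spans of the $i$-strings of length at least $n$.
These are $U_{z,i}$-submodules, and in the associated graded module each string spans a Weyl module (\cite[27.1.7, 27.1.8]{L}, applied in rank one).
So $N$ has a finite $U_{z,i}^+$-filtration with subquotients $V_{z,i}(\nu)/K_\nu$.
By Lemma \ref{lem:rank1} it is $i$-acyclic.

Let $\CP$ be the subalgebra generated by $U_z^+$ and $U_{z,i}$.
We show by induction on $k$ that $H_k^+(M\otimes N)=0$ for every $\CP$-module $M$ which is integrable over $U_{z,i}$.
Put
\[
\tilde M=\CP\otimes_{U_{z,i}}M\cong U_z^+\otimes_{U_{z,i}^+}M.
\]
By \eqref{eq:dec} and \eqref{eq:braid}, each space $\bigoplus_{n\in\BZ}U^+_{z,\gamma+n\alpha_i}$ is a free right $U_{z,i}^+$-module of finite rank.
Its tensor product with a finite-dimensional $U_{z,i}$-submodule of $M$ is a finite-dimensional $U_{z,i}$-submodule of $\tilde M$.
Thus $\tilde M$ is integrable over $U_{z,i}$, and so is the kernel $M'$ of the surjection $\tilde M\to M$.
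The tensor identity gives $\tilde M\otimes N\cong U_z^+\otimes_{U^+_{z,i}}(M\otimes N)$.
Since $N$ is $i$-acyclic, Shapiro's lemma yields $H_*^+(\tilde M\otimes N)=0$.
Hence $H_k^+(M\otimes N)\cong H_{k-1}^+(M'\otimes N)=0$.
\end{proof}

\begin{proposition}\label{prop:van}
If $\lambda,\mu\in P^+$ and $\lambda\ne\mu$, then $\Tor_k^{U_z^-}(K,V_z(\lambda))_\mu=0$ for all $k$.
\end{proposition}
\begin{proof}
For arbitrary $\lambda,\mu\in P^+$ denote this space by $T_k(\lambda,\mu)$.
The assertion is clear for $k=0$.
For $k>0$ the bar resolution and \eqref{eq:weyl} show that $T_k(\lambda,\mu)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\mu<\lambda$ does not hold;
\item[(b)] $\langle\lambda,h_i\rangle\geqq\Ht(\lambda-\mu)$ for all $i$.
\end{itemize}
Let $\omega$ be the involution which exchanges $e_i$ and $f_i$, and put $N(\lambda,\mu)={}^\omega V_z(\lambda)\otimes V_z(\mu)$.
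As $\omega$ reverses the coproduct, ${}^\omega N(\lambda,\mu)\cong N(\mu,\lambda)$.
Lemma \ref{lem:dem} now gives
\begin{equation}\label{eq:HT}
H_k^+(N(\lambda,\mu))\cong T_k(\lambda,\mu),\qquad
H_k^-(N(\lambda,\mu))\cong T_k(\mu,\lambda).
\end{equation}

A vector of weight $\mu-\lambda$ which is killed by $e_i^{(n)}$ for $n>\langle\lambda,h_i\rangle$ and by $f_i^{(n)}$ for $n>\langle\mu,h_i\rangle$, for all $i$, generates a quotient of $N(\lambda,\mu)$ (see \cite[23.3, 31.2]{L}).
For a weight vector of an integrable module we may take $\lambda$ and $\mu$ arbitrarily large while keeping their difference fixed.
By (b) and \eqref{eq:HT}, every integrable module is therefore a quotient of an integrable module on which all $H_k^\pm$ with $k>0$ vanish.
So $H_*^+$ and $H_*^-$ are universal homological $\delta$-functors on the category of integrable modules.

They agree in degree zero.
Indeed, in a finite-dimensional $U_{z,i}$-module a vector of weight $0$ is killed by all $e_i^{(n)}$ $(n>0)$ if and only if it is killed by all $f_i^{(n)}$ $(n>0)$.
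Dually, $\sum_{n>0}e_i^{(n)}M_{-n\alpha_i}=\sum_{n>0}f_i^{(n)}M_{n\alpha_i}$ for any integrable $M$.
It follows that $H_k^+\cong H_k^-$ for all $k$, and so $T_k(\lambda,\mu)\cong T_k(\mu,\lambda)$.
For $k>0$ one of these two spaces is zero by (a).
\end{proof}

\section{Determinants}

Let $\CD$ be the free abelian group $\BF^\times/\BA^\times$, written additively.
For $m>0$ let $\{m\}\in\CD$ be the class of $q^{2m}-1$, and put $\{m\}=0$ for $m\leqq0$.
We use formal sums as in $\CE$ with coefficients in $\CD$.
Taking Gram determinants with respect to $\BA$-bases, we set
\begin{align*}
\bd(\tau)&=\sum_{\gamma\in Q^+}\det\bigl(\tau|_{U^-_{\BA,-\gamma}}\bigr)e(-\gamma),\\
\bd(\lambda)&=\sum_{\mu\in P}\det\bigl(\sigma_\lambda|_{V_\BA(\lambda)_\mu}\bigr)e(\mu)\qquad(\lambda\in P^+).
\end{align*}
We also set
\[
Z=\sum_{\alpha,n}\{nd_\alpha\}e(-n\alpha),\qquad
S(\lambda)=\sum_{c_\lambda(\alpha,n)>0}m_\alpha\{c_\lambda(\alpha,n)\}\chi(\lambda-n\alpha),
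\]
where $\alpha\in\Delta^+$ and $n\geqq1$.
Only real roots contribute to $Z$.

The terms of $DS(\lambda)$ are indexed by triples $(w,\alpha,n)$.
If $\alpha$ is real, put $n'=c_\lambda(\alpha,n)/d_\alpha$, so that $c_\lambda(\alpha,n')=nd_\alpha$.
The involution $(w,\alpha,n)\mapsto(ws_\alpha,\alpha,n')$ preserves $w\circ(\lambda-n\alpha)$ and changes the sign of $w\alpha$.
Grouping the terms in this way, and writing $\beta=w\alpha$ when this root is positive, we get
\begin{equation}\label{eq:S}
DS(\lambda)=\sum_{w,\beta,n}\sgn(w)
\bigl(m_\beta\{c_{w\circ\lambda}(\beta,n)\}-\{nd_\beta\}\bigr)e(w\circ\lambda-n\beta).
\end{equation}
Here $w\in W$, $\beta\in\Delta^+$, $n\geqq1$ are subject to $c_{w\circ\lambda}(\beta,n)>0$.
Each weight occurs finitely often and is $<\lambda$, so $S(\lambda)$ is well defined.
The condition $c_{w\circ\lambda}(\beta,n)>0$ is automatic if $\beta$ is imaginary.
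It is also automatic if $w\circ\lambda-n\beta\in P^+$, by \eqref{eq:cas} and the inequality
\begin{equation}\label{eq:ineq}
|\lambda+\rho|^2-|\mu+\rho|^2=(\lambda+\mu+2\rho,\lambda-\mu)>0\qquad(\mu\in P^+,\ \mu<\lambda).
\end{equation}

\begin{lemma}\label{lem:inv}
The sums $\bd(\lambda)$ and $X=D\bd(\tau)+Z$ are $W$-invariant.
\end{lemma}
\begin{proof}
The braid operator $T_i$ maps $V_\BA(\lambda)_\mu$ onto $V_\BA(\lambda)_{s_i\mu}$.
The isotypic components for the $i$-th rank one subalgebra are orthogonal, and on a weight space of such a component $T_i$ multiplies the form by a power of $q$.
Hence $\bd(\lambda)$ is invariant.

Define $\bd_i$ like $\bd(\tau)$, with $U[i]$ in place of $U_\BA^-$; the determinants may be computed locally on $\BA$.
By \eqref{eq:dec} and \eqref{eq:norm},
\[
X=\frac{D}{1-e(-\alpha_i)}\,\bd_i+\sum_{\alpha\in\Delta^+\setminus\{\alpha_i\}}\sum_{n\geqq1}\{nd_\alpha\}e(-n\alpha).
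\]
The same formula holds with $U'[i]$, so $U'[i]$ gives the same $\bd_i$.
Then $s_i\bd_i=\bd_i$ by \eqref{eq:braid}.
Since $s_i$ permutes $\Delta^+\setminus\{\alpha_i\}$, we get $s_iX=X$.
\end{proof}

A bounded exact complex $C$ of finite-dimensional $\BF$-spaces with given bases has a torsion $\tor(C)\in\CD$ (see \cite{Mi}).
It is additive in short exact sequences compatible with the bases.
We choose its sign so that
\begin{equation}\label{eq:tor}
\tor(C')-\tor(C)=\sum_k(-1)^k\det\varphi_k\quad\text{in }\CD
\end{equation}
for an isomorphism $\varphi:C\to C'$.
The torsion is an alternating product of minors of the differentials, so it commutes with any specialization of parameters under which the complex stays exact.
In particular $\tor(C)=0$ if $C$ is defined over $\BA$ and stays exact over every field.

\begin{proposition}\label{prop:det}
We have
\[
\bd(\tau)=-D^{-1}(S(0)+Z),\qquad
\bd(\lambda)=S(\lambda)-S(0)\chi(\lambda)\quad(\lambda\in P^+).
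\]
\end{proposition}
\begin{proof}
It suffices to prove
\begin{equation}\label{eq:goal}
D\bd(\lambda)=DS(\lambda)+XD\chi(\lambda),
\end{equation}
because the case $\lambda=0$ then gives $X=-S(0)$.
By Lemma \ref{lem:inv} both sides are skew invariant under the action $\circ$, and both are supported on weights $<\lambda$.
A maximal weight in the support of their difference would be dominant.
So we fix $\mu\in P^+$ with $\mu<\lambda$ and compare the coefficients of $e(\mu)$.

Let $\CO_\lambda$ be the category of $U$-modules with finite-dimensional weight spaces and weights $\leqq\lambda$, whose simple subquotients have highest weights $\nu$ with $|\nu+\rho|^2=|\lambda+\rho|^2$.
For $M\in\CO_\lambda$ let $C(M)$ be the weight $\mu$ part of the bar complex computing $\Tor^{U^-}_*(\BF,M)$.
Thus $C_k(M)=((U^-_+)^{\otimes k}\otimes M)_\mu$, where $U_+^-$ is the augmentation ideal.

We claim that $C(M)$ is exact.
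This is clear for Verma modules in $\CO_\lambda$, since their highest weights differ from $\mu$ by \eqref{eq:ineq}.
Any $M\in\CO_\lambda$ has a finite filtration whose subquotients are simple or have no weight $\geqq\mu$.
If a simple module is written as $M(\nu)/N$, then its $k$-th homology is the $(k-1)$-th homology of $C(N)$.
The claim follows by induction on $k$.

Choose a homogeneous $\BA$-basis of $U_\BA^-$, a homogeneous basis of $M$, and the dual basis of $M^\vee$.
Put
\[
t(M)=\tor C(M)+\tor C(M^\vee).
\]
By \eqref{eq:tor}, a change of basis of $M$ alters the two summands by opposite amounts.
So $t(M)$ does not depend on that basis, and $t$ is additive in short exact sequences.
It vanishes on modules without weights $\geqq\mu$.
Hence $t(M)$ is a linear function of the multiplicities in $M$ of finitely many simple modules, and so of $\ch M$.
Therefore
\begin{equation}\label{eq:t}
t(V(\lambda))=\sum_{w\in W}\sgn(w)\,t(M(w\circ\lambda)).
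\end{equation}

On the left we use a basis of $V_\BA(\lambda)$.
Proposition \ref{prop:van} gives $\tor C(V(\lambda))=0$.
Apply \eqref{eq:tor} to the isomorphism $V(\lambda)\to V(\lambda)^\vee$ defined by $\sigma_\lambda$.
Since $\sum_k(-1)^k(\ch U_+^-)^k=D$, we find that $t(V(\lambda))$ is the coefficient of $e(\mu)$ in $D\bd(\lambda)$.

On the right let $\nu=w\circ\lambda$ and $\gamma=\nu-\mu$, and use a basis of $U_\BA^-v_\nu$.
Then $\tor C(M(\nu))=0$, because this module is free over $U_\BA^-$ and $\gamma\ne0$.
The differentials of $C(M(\nu)^\vee)$ are polynomials in the $\xi_i$.
Regard the $\xi_i$ for a moment as indeterminates, keeping $\gamma$ fixed.
Then $\sigma_\nu$ is non-degenerate.
By \eqref{eq:shap} and \eqref{eq:tor}, the torsion is the product of an element of $\BF^\times$ representing the coefficient $(D\bd(\tau))_{-\gamma}$ and of
\[
\prod_{n\beta=\gamma}\bigl(1-q^{-2c_\nu(\beta,n)}\bigr)^{m_\beta}.
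\]
The complex stays exact at the actual values of the $\xi_i$, so we obtain
\[
t(M(\nu))=X_{-\gamma}+\sum_{n\beta=\gamma}\bigl(m_\beta\{c_\nu(\beta,n)\}-\{nd_\beta\}\bigr).
\]
In view of \eqref{eq:S}, the right side of \eqref{eq:t} is the coefficient of $e(\mu)$ in the right side of \eqref{eq:goal}.
\end{proof}

Let $\ell\geqq1$, and let $z\in\BC^\times$ be such that $z^2$ has order $\ell$.
The order of vanishing at $q=z$ sends $\{m\}$ $(m>0)$ to $1$ if $\ell\mid m$, and to $0$ otherwise.
We denote it by $o_\ell$ and apply it coefficientwise to the sums above.

\section{The denominator}

In this section and the next, $\Gg$ is indecomposable of indefinite type.
By \cite[Theorem 5.6]{K} there is an imaginary root $\gamma_0\in\Delta^+$ with $(\gamma_0,\alpha_i)<0$ for all $i$.

For a space $M$ graded by $\lambda-Q^+$, let $M_{(n)}$ be the sum of the $M_{\lambda-\gamma}$ with $\Ht\gamma=n$, and put $F_M(x)=\sum_n\dim M_{(n)}x^n$.
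For $f\in\CE$ supported in $-Q^+$ we write $f(x)$ for its image under $e(-\gamma)\mapsto x^{\Ht\gamma}$.
For a character $\eta$ of $Q$ with values of modulus one, $D_\eta(x)$ denotes the image of $D$ under $e(-\gamma)\mapsto\eta(\gamma)x^{\Ht\gamma}$.
Set
\[
N_\lambda=\sum_{w\in W}\sgn(w)e(w\circ\lambda-\lambda)\qquad(\lambda\in P^+).
\]
Then $N_0=D$ and $F_{V(\lambda)}(x)=N_\lambda(x)/D(x)$.
The coefficients of $N_\lambda$ are $0,\pm1$, so $N_\lambda$ is holomorphic on the polydisc $|e(-\alpha_i)|<1$.

Let $x_0>0$ be the radius of convergence of $F_{U^-}(x)=1/D(x)$.
The Lie algebra $\bigoplus_{k\geqq1}\Gg_{k\gamma_0}$ is free and infinite-dimensional \cite[Proposition 5.5, Corollary 11.12]{K}, so $x_0<1$.
We will use Pringsheim's theorem, which says that the radius of convergence of a power series with non-negative coefficients is a singular point.
It gives $D(x_0)=0$.

\begin{proposition}\label{prop:D}
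\begin{itemize}
\item[(i)] The zero of $D(x)$ at $x_0$ is simple.
\item[(ii)] If $\eta\ne1$, then $D_\eta(x_0)\ne0$.
\item[(iii)] If $\lambda\in P^+$ is non-trivial, then $N_\lambda(x)>0$ for $0\leqq x\leqq x_0$, and $x_0^n\dim V(\lambda)_{(n)}$ has a positive limit as $n\to\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $|I|$.
For $I'\subsetneq I$ let $D_{I'}$ be the denominator of the corresponding subalgebra $\Gg_{I'}$.
We first show that
\begin{equation}\label{eq:levi}
\text{$1/D_{I'}(x)$ has radius of convergence $>x_0$.}
\end{equation}
We may take $I'$ connected.
In finite or affine type the radius is $1$, so let $I'$ be indefinite and suppose that the radius is $x_0$.
Choose $i\notin I'$ adjacent to $I'$.
Inside the negative part of $\Gg$, the space $\Gg_{-\alpha_i}$ generates a non-trivial integrable highest weight $\Gg_{I'}$-module.
By (iii) for $I'$ there is $c>0$ with
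\[
-\log D(x)\geqq\sum_{\alpha\in\Delta^+}m_\alpha x^{\Ht\alpha}\geqq\frac c{x_0-x}
\]
as $x$ increases to $x_0$.
This is impossible, since $D$ vanishes to finite order at $x_0$.

(i) For $u\in\BC^I$ and $\gamma=\sum n_i\alpha_i$ put $\gamma(u)=\sum n_iu_i$.
Let $\Phi(u)$ be the value of $D$ at $e(-\gamma)=e^{-\gamma(u)}$, defined when all $\operatorname{Re}u_i>0$.
Let $Y\subset\BR^I_{>0}$ be the interior of the set where $\sum_{\alpha\in\Delta^+}m_\alpha e^{-\alpha(u)}$ converges (compare \cite[Section 10.6]{K}).
It is convex and stable under adding $\BR^I_{\geqq0}$.
The product formula shows that $\Phi$ is positive on $Y$ and has no zero on $Y+\sqrt{-1}\,\BR^I$.
Pringsheim's theorem, applied in the direction $\mathbf1=(1,\dots,1)$, shows that $\Phi$ vanishes on $\partial Y\cap\BR^I_{>0}$.
This set contains $u_0=-(\log x_0)\mathbf1$.

Consider the open convex cone $\Gamma=\bigcup_{s>0}s^{-1}(Y-u_0)$; the sets in this union increase as $s$ decreases.
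It contains $\BR_{>0}^I$.
It also contains each standard basis vector $\epsilon_i$.
Otherwise $u_0+s\epsilon_i\in\partial Y$ for all $s>0$, and letting $s\to\infty$ would give $D_{I\setminus\{i\}}(x_0)=0$, contrary to \eqref{eq:levi}.

Put $t_i=((\alpha_j,\alpha_i))_{j\in I}\in\BR^I$.
The series $\sum_{\alpha\ne\alpha_i}m_\alpha e^{-\alpha(u)}$ is invariant under the reflection $u\mapsto u-(u_i/d_i)t_i$.
By convexity, $u-st_i\in Y$ whenever $u\in Y$ and $0\leqq s<u_i/2d_i$.
Hence $-t_i$ lies in the closure of $\Gamma$.

Let $p$ be the lowest homogeneous term of the Taylor series of $\Phi$ at $u_0$, and let $a\geqq1$ be its degree.
Then $s^{-a}\Phi(u_0+sv)\to p(v)$ locally uniformly as $s\to0$.
By Hurwitz's theorem $p$ has no zero on $\Gamma+\sqrt{-1}\,\BR^I$, and $p>0$ on $\Gamma$.
In particular $p(\mathbf1)\ne0$, so $a$ is the order of the zero in (i).
Moreover $p$ is a hyperbolic polynomial whose hyperbolicity cone contains $\Gamma$.
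By G\aa rding's inequality \cite{G}, its complete polarization $\tilde p$ satisfies
\[
\tilde p(v_1,\dots,v_a)\geqq\bigl(p(v_1)\cdots p(v_a)\bigr)^{1/a}>0\qquad(v_1,\dots,v_a\in\Gamma).
\]

Suppose $a\geqq2$, and put $b(v,v')=\tilde p(v,v',\mathbf1,\dots,\mathbf1)$.
From $|w\rho|^2=|\rho|^2$ we get the well-known equation
\[
\sum_{i,j}(\alpha_i,\alpha_j)\partial_i\partial_j\Phi+2\sum_id_i\partial_i\Phi=0.
\]
Its term of degree $a-2$ at $u_0$ yields $\sum_ib(\epsilon_i,-t_i)=0$.
Each linear form $b(\,\cdot\,,-t_i)$ is non-negative on $\Gamma$.
It must therefore vanish at the interior point $\epsilon_i$, and so it is zero.
But $v=(-(\alpha_j,\gamma_0))_j$ is a linear combination of the $t_i$ which lies in $\Gamma$, so $b(v,v)>0$.
This contradiction proves $a=1$.

(ii) Suppose $D_\eta(x_0)=0$.
By (i) the sum
\[
\log\frac{|D_\eta(x)|}{D(x)}=\sum_{\alpha,n}\frac{m_\alpha}{2n}\,|1-\eta(n\alpha)|^2x^{n\Ht\alpha}
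\]
stays bounded as $x$ increases to $x_0$.
Hence $\sum_\alpha m_\alpha|1-\eta(\alpha)|^2x_0^{\Ht\alpha}<\infty$.

Let $\beta$ be a real root with $\eta(\beta)\ne1$.
Let $\alpha\in\Delta^+$ satisfy $(\alpha,\beta)\ne0$ and $\Ht\alpha>|\Ht\beta|$.
By $\mathfrak{sl}_2$-theory, one of $\alpha'=\alpha\pm\beta$ is a positive root with $m_{\alpha'}\geqq m_\alpha$.
Since $|1-\eta(\beta)|\leqq|1-\eta(\alpha)|+|1-\eta(\alpha')|$, we obtain
\begin{equation}\label{eq:conv}
\sum_{(\alpha,\beta)\ne0}m_\alpha x_0^{\Ht\alpha}<\infty.
\end{equation}

The span of these roots $\beta$ contains a simple root.
It also contains every $\alpha_j$ which is not orthogonal to one of them, say $\beta$, because either $\eta(\alpha_j)\ne1$ or $\eta(s_j\beta)=\eta(\beta)\ne1$.
As $I$ is connected, the span is $\BQ\otimes Q$.
No positive root is orthogonal to $\gamma_0$.
So finitely many of the sums \eqref{eq:conv} cover $\Delta^+$, and $\sum_\alpha m_\alpha x_0^{\Ht\alpha}$ converges.
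This contradicts $D(x_0)=0$.

(iii) For $0\leqq x<x_0$ we have $N_\lambda(x)=D(x)F_{V(\lambda)}(x)>0$.
If $(\lambda,\alpha)\ne0$, the invariant pairing of $\Gg_\alpha$ with $\Gg_{-\alpha}$ shows that $\Gg_{-\alpha}$ acts injectively on the highest weight vector of the simple $\Gg$-module with highest weight $\lambda$.
Thus $\dim V(\lambda)_{\lambda-\alpha}\geqq m_\alpha$.
The roots with $(\lambda,\alpha)=0$ belong to a proper subdiagram.
By \eqref{eq:levi} they contribute a convergent part of the divergent series $\sum m_\alpha x_0^{\Ht\alpha}$.
Hence $F_{V(\lambda)}(x)\to\infty$ as $x\to x_0$, and (i) gives $N_\lambda(x_0)>0$.
By (ii), $x_0$ is the only zero of $D(x)$ with $|x|\leqq x_0$.
This gives the limit.
\end{proof}

Fix $\ell\geqq1$, and put $\Sigma(x)=(o_\ell\bd(\tau))(x)$.

\begin{proposition}\label{prop:sing}
The series $\Sigma(x)$ converges for $|x|<x_0$.
There are a constant $\kappa>0$ and a function $g$, holomorphic near $x_0$, such that
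\[
\Sigma(x)=\frac{g(x)}{D(x)^2}+\kappa\,\frac{\log D(x)}{D(x)}
\]
for real $x<x_0$ close to $x_0$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:det} we have $D^2\bd(\tau)=-DS(0)-DZ$.
Consider $DZ$, and the part of \eqref{eq:S} (for $\lambda=0$) coming from real roots.
After applying $o_\ell$ their coefficients grow at most polynomially with the height, so they give functions holomorphic on $|x|<1$.
The imaginary roots in \eqref{eq:S} contribute
\[
\sum_w\sgn(w)x^{\Ht(\rho-w\rho)}G_w(x),\qquad
G_w(x)=\sum_{\substack{\beta\text{ imaginary},\ n\geqq1\\ \ell\,\mid\,c_{w\circ0}(\beta,n)}}m_\beta x^{n\Ht\beta}.
\]
There are only finitely many different $G_w$, since $G_w$ depends only on $w\rho$ modulo $\ell P$.

The terms of $G_w$ with $n\geqq2$ converge for $|x|<\sqrt{x_0}$.
For $n=1$ the condition on $\beta$ is $\ell\mid(w\rho,\beta)-d_\beta$.
It defines a subset of $Q/\ell Q$ which contains $0$ and is the image under $w$ of the subset for $w=1$.
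Its density $\kappa$ is thus positive and independent of $w$.
Expand the indicator function of this subset in characters $\eta$ of $Q/\ell Q$.
The sum of $m_\beta\eta(\beta)x^{\Ht\beta}$ over the positive imaginary roots differs from $-\log D_\eta(x)$ by a function holomorphic on $|x|<\sqrt{x_0}$.
By Proposition \ref{prop:D} (ii), $G_w(x)+\kappa\log D(x)$ therefore extends holomorphically to a neighborhood of $x_0$.
Summing over the finitely many classes of $w$, we see that the imaginary roots contribute $-\kappa D(x)\log D(x)$ plus a function holomorphic near $x_0$.
\end{proof}

\section{The modified algebra}

In this section $K=\BC$, and $z^2$ has finite order $\ell$.
Let $\ell_i$ be the order of $z^{2d_i}$.
We assume that $\ell_i>1$ for at least one $i$.

Let $R$ be the local ring of $\BC[q]$ at $z$, and $\pi=q-z$.
Put $\Lambda=R\otimes_\BA U_\BA^-$, and let $\Lambda^*\subset\BC(q)\otimes_\BF U^-$ be the dual lattice with respect to $\tau$.
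Both lattices are closed under multiplication and under $\br$, since these operations are adjoint to each other.
We define a decreasing filtration of $A=U_z^-=\Lambda/\pi\Lambda$ by
\[
A^j=\text{the image of }\Lambda\cap\pi^j\Lambda^*\qquad(j\in\BZ).
\]
Choose a homogeneous basis $\{b\}$ of $\Lambda$ and integers $j(b)$ such that $\{\pi^{-j(b)}b\}$ is a basis of $\Lambda^*$.
Then $A^j$ is spanned by the $b$ with $j(b)\geqq j$.
It follows that
\begin{gather}
\label{eq:filt}
A^jA^k\subset A^{j+k},\qquad\br(A^j)\subset\sum_kA^k\otimes A^{j-k},\\
\label{eq:Sigma}
\Sigma(x)=\sum_{n,j}j\,\dim(\gr^jA_{(n)})\,x^n.
\end{gather}
By \eqref{eq:norm} we have $f_i^{(n)}\in A^{-\lfloor n/\ell_i\rfloor}$.

\begin{lemma}\label{lem:range}
For $n\geqq1$ we have $A^{-n}_{(n)}=A_{(n)}$ and $A^n_{(n)}=0$.
\end{lemma}
\begin{proof}
The first equality holds because products of divided powers span $A$.
For the second we prove $\pi^{n-1}\Lambda^*_{-\gamma}\subset\Lambda$ by induction on $n=\Ht\gamma$.
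The case $n=1$ follows from \eqref{eq:norm}.
Let $n\geqq2$, and put $m=(\gamma,\gamma)-2(\rho,\gamma)$.

Assume $m\ne0$.
The antipode $\bs$ of the twisted bialgebra preserves $\Lambda$, and
\[
\bs(f_{i_1}\cdots f_{i_n})=(-1)^nq^{m/2}f_{i_n}\cdots f_{i_1}
\]
for monomials of weight $-\gamma$.
Thus $\bs^2=q^m$ in this weight.
For $y\in\Lambda^*_{-\gamma}$ write $\br(y)=y\otimes1+1\otimes y+\sum y'\otimes y''$, with homogeneous $y',y''\in\Lambda^*$ of positive degree.
By induction
\[
y+\bs(y)=-\sum\bs(y')y''\in\pi^{2-n}\Lambda.
\]
Applying $1-\bs$ we get $(1-q^m)y\in\pi^{2-n}\Lambda$.
The zeros of $1-q^m$ are simple, so $\pi^{n-1}y\in\Lambda$.

Assume $m=0$.
Then $(\gamma,\gamma)>0$, so $\Ht(s_i\gamma)<n$ for some $i$.
Decompose $\Lambda_{-\gamma}$ orthogonally by the first formula in \eqref{eq:dec}, and apply \eqref{eq:braid} to the summand with index $0$.
Each summand is then isometric to an orthogonal summand of a weight space of smaller degree, with the form divided by a non-zero element of $R$.
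Such a division can only shrink the dual lattice, so the induction hypothesis applies.
\end{proof}

Let $J$ be the two-sided ideal of $A$ generated by $A^1$.
Our modified algebra is
\[
\oA=A/J.
\]
By \eqref{eq:filt} we have $\br(A^1)\subset A^1\otimes A+A\otimes A^1$, so $\oA$ is a twisted bialgebra.
Denote by $A_+^0$ the part of positive degree of the subalgebra $A^0$.

\begin{lemma}\label{lem:ideal}
\begin{itemize}
\item[(i)] $J$ annihilates $L_z(\lambda)$ for every $\lambda\in P$.
\item[(ii)] $A_+^0A$ is a two-sided ideal of $A$.
\end{itemize}
\end{lemma}
\begin{proof}
For fixed $n$, $b$ and weight of $m$, consider the map $y\mapsto\sum_{a+c=n-b}u_{a,b,c}\,y_{a,c}$ appearing in \eqref{eq:comm}.
It preserves $\Lambda^*$ by the definition of $y_{a,c}$.
It preserves $\Lambda$ by the triangular decomposition of $U_\BA$.
Hence it preserves each $A^j$.
For $L=L_z(\lambda)$ it follows that $A^1L$ is $U_z^+$-stable, so $JL=AA^1L$ is a submodule.
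This submodule does not contain the highest weight vector, because $A^1_{(0)}=0$.
This proves (i).

For $b=0$ the transpose of the above map has the form
\[
y\mapsto\sum_{a+c=n}(\text{unit})\,f_i^{(a)}yf_i^{(c)}.
\]
It again preserves both lattices, and hence $A_+^0$.
Therefore $f_i^{(n)}A_+^0\subset A_+^0+\sum_{a<n}f_i^{(a)}A_+^0A$, and (ii) follows by induction on $n$.
\end{proof}

Put $y_i=f_i^{(\ell_i)}$ and $\varepsilon_i=z^{d_i\ell_i^2}\in\{\pm1\}$.
The values of Gaussian binomial coefficients at $z$ (see \cite[34.1]{L}) give
\begin{equation}\label{eq:div}
f_i^{(k+\ell_in)}=\pm f_i^{(k)}f_i^{(\ell_in)}\quad(0\leqq k<\ell_i),\qquad
f_i^{(\ell_in)}=\varepsilon_i^{n(n-1)/2}\frac{y_i^n}{n!}
\end{equation}
in $A$.
In particular $A$ is generated by the finitely many elements $f_i$, $y_i$.

\begin{lemma}\label{lem:pos}
As $x$ increases to $x_0$, the function $(x_0-x)^2\Sigma(x)$ has a positive limit.
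\end{lemma}
\begin{proof}
We first bound the algebra $A'=A/A_+^0A$, by the computation which underlies Lusztig's quantum Frobenius map \cite[Chapter 35]{L}.
By \eqref{eq:div} it is generated by the $y_i$, and $f_i^{(n)}=0$ in $A'$ unless $\ell_i\mid n$.
For $i\ne j$ the number $a=-\ell_j\langle\alpha_j,h_i\rangle/\ell_i$ is an integer, because $\ell$ divides $\ell_j(\alpha_i,\alpha_j)$.
One of the higher order Serre relations \cite[7.1.5]{L} is
\[
\sum_{r+s=\ell_i(a+1)}(-1)^rq_i^{r(1-\ell_i)}f_i^{(r)}f_j^{(\ell_j)}f_i^{(s)}=0.
\]
We have $(-1)^{\ell_i}z^{d_i\ell_i(1-\ell_i)}=-1$.
Using \eqref{eq:div}, and $rs\equiv ra\pmod 2$ for $r+s=a+1$, we obtain
\[
\sum_{r+s=a+1}(-\varepsilon_{ij})^r\,\frac{y_i^r\,y_j\,y_i^s}{r!\,s!}=0\quad\text{in }A',
\]
where $\varepsilon_{ij}=\varepsilon_i^a=z^{-\ell_i\ell_j(\alpha_i,\alpha_j)}$ is a sign symmetric in $i$ and $j$.

Order $I$, and twist the product of $A'$ by the bicharacter of $\bigoplus_i\BZ\ell_i\alpha_i$ whose value at $(\ell_i\alpha_i,\ell_j\alpha_j)$ is $\varepsilon_{ij}$ for $i<j$ and $1$ otherwise.
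The relations become the ordinary Serre relations of the symmetrizable Kac-Moody algebra with simple roots $\ell_i\alpha_i$ and simple coroots $h_i/\ell_i$.
That algebra has Weyl group $W$ and Weyl vector $\sum_i\ell_i\varpi_i$.
Its denominator is therefore $N_{\lambda'}$, where $\lambda'=\sum_i(\ell_i-1)\varpi_i$.
By the Gabber-Kac theorem \cite[Theorem 9.11]{K}, $F_{A'}(x)$ is bounded coefficientwise by $1/N_{\lambda'}(x)$.
Our assumption on $z$ says that $\lambda'$ is non-trivial.
By Proposition \ref{prop:D} (iii) and Pringsheim's theorem, $F_{A'}$ has radius of convergence $>x_0$.

Let $E$ be a graded complement of $A_+^0A$ in $A$.
Then $A=A^0E$ by induction on the degree, and $A^0E_{(k)}\subset A^{-k}$ by Lemma \ref{lem:range}.
So for $m\geqq0$ we have
\[
\dim A_{(n)}/A^{-m}_{(n)}\leqq\sum_{k>m}\dim A_{(n-k)}\dim A'_{(k)}.
\]
Summing over $m$ bounds the negative terms of \eqref{eq:Sigma}, and we get
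\[
D(x)\Sigma(x)\geqq-\sum_kk\dim A'_{(k)}x_0^k>-\infty\qquad(0<x<x_0).
\]
If $g(x_0)\leqq0$ in Proposition \ref{prop:sing}, then $g/D$ is bounded above as $x$ increases to $x_0$, because the zero of $D$ is simple.
This would give $D(x)\Sigma(x)\to-\infty$.
Hence $g(x_0)>0$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:gap}
The radius of convergence of $F_\oA(x)$ is strictly larger than $x_0$.
\end{proposition}
\begin{proof}
Give $\oA$ the quotient filtration, so that $\gr^j\oA=0$ for $j>0$.
By \eqref{eq:filt}, $\gr A\to\gr\oA$ is a surjection of twisted bialgebras.
We claim that
\begin{equation}\label{eq:MM}
\gr A\cong\gr\oA\otimes G
\end{equation}
for some vector space $G$, compatibly with the degree and with $j$.
This is the argument of Milnor and Moore \cite{MM}.
Let $H'\subset H$ be the graded duals of $\gr\oA$ and $\gr A$, and let $s$ be a bigraded section of $H\to H''=H/H'_+H$.
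The map $H'\otimes H''\to H$, $h'\otimes h''\mapsto h's(h'')$, is surjective by induction on the degree.
Its composite with $H\xrightarrow{\br}H\otimes H\to H\otimes H''$ sends $h'\otimes h''$ to itself plus terms whose second factor has lower degree.
So the map is injective as well, and \eqref{eq:MM} follows by duality.

By Lemma \ref{lem:range} the space $G_{(n)}$ is concentrated in $j\leqq n$.
Thus \eqref{eq:Sigma} and \eqref{eq:MM} give
\begin{equation}\label{eq:up}
F_\oA(x)F_G(x)=\frac1{D(x)},\qquad
\Sigma(x)\leqq F_\oA(x)\sum_nn\dim G_{(n)}x^n
\end{equation}
for $0<x<x_0$.

Suppose that the radius of convergence of $F_\oA$ is $x_0$.
The algebra $\oA$ is generated in degrees $\leqq\ell$.
Put $a_n=\sum_{k\leqq n+\ell}\dim\oA_{(k)}$.
A monomial in the generators of degree $\leqq m+n+\ell$ is a product of two monomials of degrees $\leqq m+\ell$ and $\leqq n+\ell$.
Hence $a_{m+n}\leqq a_ma_n$.
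By Fekete's lemma $\inf_na_n^{1/n}=\lim_na_n^{1/n}=x_0^{-1}$, so $a_n\geqq x_0^{-n}$ for all $n$.
Consequently
\[
F_\oA(x)\geqq\frac{(1-x)x^\ell}{1-x/x_0}\qquad(0<x<x_0).
\]
Since $1/D$ has only a simple pole at $x_0$, the first formula in \eqref{eq:up} shows that $\sum_n\dim G_{(n)}x_0^n<\infty$.
By dominated convergence $(x_0-x)\sum_nn\dim G_{(n)}x^n\to0$ as $x\to x_0$.
As $F_\oA\leqq1/D$, the second formula in \eqref{eq:up} gives $\limsup(x_0-x)^2\Sigma(x)\leqq0$.
This contradicts Lemma \ref{lem:pos}.
\end{proof}

\section{Main results}

We return to an arbitrary symmetrizable $\Gg$, an arbitrary field $K$, and $z\in K^\times$.
For $\lambda\in P^+$ put
\[
\CL(\lambda)=\{\ell\geqq1\mid o_\ell S(\lambda)=(o_\ell S(0))\chi(\lambda)\}.
\]
By Proposition \ref{prop:det}, the Gram determinants of $V_\BA(\lambda)$ are, up to units, products of cyclotomic polynomials in $q^2$.
The $\ell$-th cyclotomic polynomial is absent from all of them exactly when $\ell\in\CL(\lambda)$.
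This gives the following criterion, which contains the character formula of \cite{T}.

\begin{proposition}\label{prop:crit}
Let $p$ be the characteristic exponent of $K$.
If $z$ is not a root of $1$, then $V_z(\lambda)$ is simple.
If $z^2$ has order $\ell$, then $V_z(\lambda)$ is simple if and only if $\ell p^k\in\CL(\lambda)$ for all $k\geqq0$.
\end{proposition}

Suppose that $\ell$ divides every $d_i$.
Then it divides all the integers $c_{w\circ\lambda}(\beta,n)$ and $nd_\beta$.
So $o_\ell$ kills the terms of \eqref{eq:S} with $\beta$ real, and
\[
o_\ell S(\lambda)=\chi(\lambda)\sum_{\beta\text{ imaginary}}\sum_{n\geqq1}m_\beta e(-n\beta).
\]
Hence
\begin{equation}\label{eq:qc}
\text{every common divisor of the $d_i$ belongs to $\CL(\lambda)$.}
\end{equation}
Thus all Weyl modules are simple in the following two cases:
\begin{itemize}
\item[(A)] $z$ is not a root of $1$;
\item[(B)] $K$ has characteristic $0$, and $z^{(\alpha_i,\alpha_i)}=1$ for all $i\in I$.
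\end{itemize}

\begin{theorem}\label{thm:gap}
Let $\Gg$ be indecomposable of indefinite type, and assume that $(K,z)$ satisfies neither {\rm(A)} nor {\rm(B)}.
Then there are $C>0$ and $0<\theta<1$ such that
\[
\dim L_z(\lambda)_{(n)}\leqq C\theta^nx_0^{-n}
\]
for all $\lambda\in P$ and $n\geqq0$, and
\[
\dim L_z(\lambda)_{(n)}\leqq C\theta^n\dim V_z(\lambda)_{(n)}
\]
for all non-trivial $\lambda\in P^+$ and $n\geqq0$.
\end{theorem}
\begin{proof}
Let $m$ be the order of $z$, and $p$ the characteristic exponent of $K$.
If $\zeta\in\BC^\times$ has order $mp^k$, then $\BA\to K$ factors through $\BZ[\zeta]$, because $z$ is a root of the $mp^k$-th cyclotomic polynomial.
Ranks do not increase under specialization, so $\dim L_z(\lambda)_{(n)}\leqq\dim L_\zeta(\lambda)_{(n)}$.
For large $k$ we have $\zeta^{2d_i}\ne1$ for some $i$.
We may therefore assume that we are in the situation of Section 6.

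By Lemma \ref{lem:ideal} (i) we have $\dim L_z(\lambda)_{(n)}\leqq\dim\oA_{(n)}$.
So Proposition \ref{prop:gap} gives the first inequality.
If $\lambda\in P^+$ and $\langle\lambda,h_i\rangle>0$, then $\dim V_z(\lambda)_{(n)}\geqq\dim V(\varpi_i)_{(n)}$ by \eqref{eq:weyl}.
By Proposition \ref{prop:D} (iii) the numbers $x_0^n\dim V(\varpi_i)_{(n)}$ have a positive limit.
None of them is zero, since $U^-$ is generated in degree one.
The second inequality follows after enlarging $C$.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $\Gg$ be indecomposable of indefinite type, and let $\lambda\in P^+$ be non-trivial.
For any field $K$ and any $z\in K^\times$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] Every integrable highest weight $U_z$-module with highest weight $\lambda$ has character $D^{-1}\sum_{w\in W}\sgn(w)e(w\circ\lambda)$.
\item[(ii)] $V_z(\lambda)$ is simple.
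\item[(iii)] $V_z(\lambda)$ has finite length.
\item[(iv)] $(K,z)$ satisfies {\rm(A)} or {\rm(B)}.
\end{itemize}
\end{theorem}
\begin{proof}
The modules in (i) are the non-zero quotients of $V_z(\lambda)$, so (i) and (ii) are equivalent.
We saw above that (iv) implies (ii), and (ii) trivially implies (iii).
If (iii) holds and (iv) fails, we apply the first inequality of Theorem \ref{thm:gap} to the composition factors of $V_z(\lambda)$.
This gives $x_0^n\dim V_z(\lambda)_{(n)}\to0$, contrary to Proposition \ref{prop:D} (iii).
\end{proof}

\begin{remark}
The non-degeneracy of the Drinfeld pairing, proved in \cite{T} in case (A), fails to the same extent.
Rescale $\tau$ so that $\tau(f_i,f_i)=1$.
Then $\tau(y,f_{i_1}\cdots f_{i_n})$ is the coefficient of $f_{i_1}\otimes\cdots\otimes f_{i_n}$ in the iterated coproduct of $y$, and it can be specialized at any $z$.
In the situation of Section 6 this coefficient depends only on the image of $y$ in $\oA$, because $\oA_{(1)}=A_{(1)}$.
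So under the hypotheses of Theorem \ref{thm:gap}, the rank of the pairing on monomials of degree $n$ is $O(\theta^nx_0^{-n})$.
This is an exponentially small fraction of $\dim U^-_{(n)}$.
\end{remark}

Finally we show that Theorem \ref{thm:iff} does not extend to any weight in finite or affine type.

\begin{proposition}\label{prop:aff}
Let $\lambda\in P^+$.
If $\Gg$ is of finite type, then $\CL(\lambda)$ contains all large integers.
If $\Gg$ is of affine type $X_N^{(r)}$ with null root $\delta$, then membership of $\ell$ in $\CL(\lambda)$ depends only on $\ell$ modulo $r(\rho,\delta)(\lambda+\rho,\delta)$, and every $\ell\equiv1$ belongs to $\CL(\lambda)$.
\end{proposition}
\begin{proof}
In finite type only finitely many symbols $\{m\}$ occur in $S(\lambda)$ and $S(0)$, which gives the first assertion.

Let $\Gg$ be affine, and put $k_\lambda=(\lambda+\rho,\delta)$.
Each $\chi(\lambda-n\alpha)$ occurring in $S(\lambda)$ is either $0$ or $\pm\chi(\mu)$ with $\mu\in P^+$.
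Accordingly let $[\lambda-n\alpha]$ be $0$ or $\pm[\mu]$ in the free abelian group on $P^+/\BZ\delta$.
For $c,n\geqq1$ consider the finite sum
\[
\psi_\lambda(c,n)=\sum_{c_\lambda(\alpha,n)=c}m_\alpha[\lambda-n\alpha].
\]
Here $\alpha$ may run over all roots, since the condition forces it to be positive.

Root multiplicities are periodic under translation by $r\delta$ (see \cite[Proposition 6.3, Corollary 8.3]{K}).
The substitution $\alpha\mapsto\alpha+r\delta$ shows that $\psi_\lambda$ has period $rk_\lambda$ in $c$.
The substitution $(\alpha,n)\mapsto(\alpha+rd_\alpha\delta,\,n+rk_\lambda)$ preserves $c$, and changes $\lambda-n\alpha$ by $-rk_\lambda\alpha$ modulo $\BZ\delta$.
For real $\alpha$ the even element $(s_{\alpha+r\delta}s_\alpha)^{d_\alpha}$ of $W$, acting by $\circ$, produces the same change.
Hence $\psi_\lambda$ also has period $rk_\lambda$ in $n$.

A dominant weight $\mu$ is determined by $[\mu]$ and by $|\lambda+\rho|^2-|\mu+\rho|^2$.
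For the terms of $\psi_\lambda(c,n)$ this difference is $2cn$, by \eqref{eq:cas}.
Also $P^+\cap Q=\BZ\delta$, so we may regard $\psi_0$ as integer valued.
Therefore $\ell\in\CL(\lambda)$ is equivalent to the identity
\[
\sum_{m,n\geqq1}\psi_\lambda(\ell m,n)\,y^{\ell mn/k_\lambda}
=[\lambda]\sum_{m,n\geqq1}\psi_0(\ell m,n)\,y^{\ell mn/k_0}
\]
in a formal variable $y$.
After renaming $y^\ell$ as $y$, it depends only on $\ell$ modulo $rk_0k_\lambda$.
It holds for $\ell=1$ by \eqref{eq:qc}.
\end{proof}

\end{document}
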